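\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bn}{\mathbf n}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\newcommand{\br}{\mathbf r}
\newcommand{\bff}{\mathbf f}
\newcommand{\bP}{\mathbf P}
\newcommand{\bH}{\mathbf H}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bG}{\mathbf G}
\newcommand{\bR}{\mathbf R}
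\newcommand{\bL}{\mathbf L}
\newcommand{\btau}{\boldsymbol\tau}
\newcommand{\bbeta}{\boldsymbol\beta}
\newcommand{\bal}{\boldsymbol\alpha}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bsig}{\boldsymbol\sigma}
\newcommand{\bet}{\boldsymbol\eta}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\vphi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\dm}{\partial_t^\bullet}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Two-Phase Flows on Freely Evolving Elastic Surfaces]{Two-Phase Flows with Different Densities on Freely Evolving Elastic Surfaces: Global Well-Posedness for Large Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Diffuse interface models, fluid membranes, Navier--Stokes/Cahn--Hilliard system, Canham--Helfrich energy, singular limits}
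\subjclass[2020]{35Q35, 35R37, 35D35, 35B25, 76T06}

\begin{abstract}
We study a Navier--Stokes/Cahn--Hilliard system for two fluids of different densities which form a closed inextensible membrane. The membrane resists bending and is itself an unknown. For an initially spherical membrane with an arbitrarily large smooth tangential velocity and an arbitrary smooth, strictly separated phase field, we prove that a unique strong solution exists for all times, provided the bending rigidity is large enough. The potential is singular, and viscosity and mobility depend on the concentration. The solution is bounded and strictly separated from the pure phases, uniformly in time and in the rigidity, and its motion becomes rigid for large times. As the rigidity tends to infinity, the solutions converge to a solution of the model on a prescribed surface. The proof separates the fast oscillations of the shape from the slow tangential flow and uses the weak damping that surface viscosity exerts on them.
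\end{abstract}

\maketitle

\section{Introduction}

Lipid membranes behave as two-dimensional viscous fluids. They can separate into coexisting phases, and the stresses created by the phases and by the flow change their shape. In \cite{AGP1}, Abels, Garcke, and Poiatti extended the diffuse interface model of \cite{AGG} to two fluids of different densities which form a closed surface $\Gamma(t)\subseteq\R^3$. If the bending force is included, as is customary for membranes \cite{HZE,BGN,BKNV}, one obtains the following system for $(\Gamma,\bu,\pi,\vphi,\mu)$:
\begin{equation}\label{mainp}
\begin{cases}
\rho\,\dm\bu+\nabla_{\bJ}\bu-\dv\big(2\nu(\vphi)\E(\bu)-\pi\bP-\nabla\vphi\otimes\nabla\vphi\big)=\kappa\W\bn,\\
\dv\bu=0,\qquad V_\Gamma=\bu\cdot\bn,\\
\dm\vphi=\dv(m(\vphi)\nabla\mu),\\
\mu=-\Delta\vphi+\Psi'(\vphi).
\end{cases}
\end{equation}
All differential operators are those of $\Gamma(t)$. Here $\bu$ is the $\R^3$-valued velocity, $\dm$ the material derivative, $\E(\bu)$ the surface rate of strain, and $\pi$ the pressure. Moreover, $\bn$ is the outer normal, $\bP=\mathbf I-\bn\otimes\bn$, and $V_\Gamma$ is the normal velocity of the surface. The difference of the volume fractions is $\vphi$, the chemical potential is $\mu$, and $\Psi$ is a singular free energy density. The density and the relative mass flux are
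\[
\rho=\frac{\tilde\rho_1+\tilde\rho_2}2+\frac{\tilde\rho_1-\tilde\rho_2}2\vphi,\qquad
\bJ=-\frac{\tilde\rho_1-\tilde\rho_2}2m(\vphi)\nabla\mu,
\]
so that $\dm\rho+\dv\bJ=0$. Finally, $\kappa>0$ is the bending rigidity and
\[
\W=\Delta H+H|\bH^\circ|^2+H_0(2K-H),
\]
where $\bH=\nabla\bn$ is the Weingarten map, $H$ its trace, $K$ the Gaussian curvature, $\bH^\circ=\bH-\frac H2\bP$, and $H_0$ a constant spontaneous curvature. Up to a constant multiple of $H$, which is absorbed by the pressure, $-\W$ is the first variation of the Canham--Helfrich energy $\frac12\int_\Gamma(H-H_0)^2$.

The analysis of this model has so far been carried out with the motion of $\Gamma(t)$ prescribed and the normal component of the momentum equation discarded. For that problem, local and global strong well-posedness with constant mobility were proved in \cite{AGP1} and \cite{AGP2}. Weak solutions for matched densities are due to Elliott and Sales \cite{ES}. We refer to \cite{ORZ} for a single fluid and to \cite{AGGio} for planar domains. When the surface is unknown, the results we are aware of for models with inertia concern a single fluid and are local in time. They were obtained by Wang, Zhang, and Zhang \cite{WZZ} and, for general surfaces, by Abels, Liu, and Poiatti \cite{ALP}. Without inertia the shape obeys a parabolic equation. In that setting Lengeler \cite{Len} proved the stability of Helfrich minimizers for one-phase vesicles, and Garcke and Wilke \cite{GW} proved local well-posedness of a two-phase gradient flow.

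Our aim is to obtain a global theory for large data, as in \cite{AGP2}, without prescribing the surface. We prove that for every smooth tangential velocity and every smooth, strictly separated phase field on the sphere, system \eqref{mainp} has a unique strong solution on $[0,\infty)$ if $\kappa$ is large enough. Small initial deformations and normal velocities are also allowed. The data need not be near an equilibrium: the Reynolds number and the density ratio are arbitrary, and the whole process of phase separation is covered. The estimates are uniform in $\kappa$, so we can also derive the problem on a prescribed surface from \eqref{mainp} in the limit $\kappa\to\infty$.

There are three main obstacles. First, the shape solves a quasilinear plate equation which does not smooth. The only damping is a term of order zero, hidden in the viscous part of the pressure. Second, the plate equation contains terms of size $\kappa^{1/2}$ whose coefficients depend, nonlocally, on the large and time-dependent density. Third, the velocity need not decay, since the membrane may rotate. We work in a frame which follows the mean rigid motion. In this frame, the coefficients that could amplify the shape oscillations are controlled by the dissipation, and their long-time averages are smaller than the damping.

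Some of the ideas are borrowed. The use of the mean curvature and the normal velocity as unknowns comes from \cite{WZZ,ALP}. Building the higher-order energy from the singular operator itself, and estimating $\curl(\rho\bv)$ separately, is the strategy of M\'etivier and Schochet \cite{MS} for the low Mach number limit. Regarding a constraint as a stiff limit goes back, for fluids, to Ebin \cite{Ebin}. The estimate of the chemical potential follows \cite{AGGio,AGP2} and, for variable mobility, \cite{CGGG}.

The paper is organized as follows. Section~\ref{sec:setting} contains the notation, the assumptions, and some preliminary estimates. The main results are stated in Section~\ref{sec:main}. In Section~\ref{sec:plate} we study a linear plate system with a large parameter. In Section~\ref{sec:local} we reformulate \eqref{mainp} and solve it locally in time. The main results are proved in Sections~\ref{sec:proof} and~\ref{sec:limit}.

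\section{Assumptions and Functional Setting}\label{sec:setting}

\subsection{Surface Calculus}
We write $D=-\Delta$, $\nabla^\perp=\bn\times\nabla$, and $\curl\bv=-\dv(\bn\times\bv)$ for tangential $\bv$. Thus $\curl\nabla^\perp=\Delta$. Integrals without a domain are taken over $\Gamma$, and $\overline f$ is the mean value of $f$. For a field $\bu=\bv+w\bn$ with tangential part $\bv$, the componentwise derivative in a tangential direction $\mathbf a$ is
\[
\nabla_{\mathbf a}\bu=\bG\mathbf a+(\bxi\cdot\mathbf a)\bn,\qquad \bxi=\nabla w-\bH\bv,
\]
with a tangential matrix $\bG$. Then $\E=\E(\bu)=\frac12(\bG+\bG^T)$ and $\dv\bu=\tr\bG=\dv\bv+Hw$. A field $\br(x)=\be+\boldsymbol\omega\times x$ with constant $\be,\boldsymbol\omega$ is called \emph{rigid}; it satisfies $\E(\br)=0$.

We use the following standard identities, see \cite{JOR,BGNh}. For a symmetric tangential matrix $\mathbf T$ one has $\bn\cdot\dv\mathbf T=-\mathbf T:\bH$ and $\int\bet\cdot\dv\mathbf T=-\int\mathbf T:\E(\bet)$. If $\dv\bu=0$, then
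\begin{equation}\label{visc}
2\bP\dv\E=\nabla^\perp\curl\bv+2K\bv+2(\bH-H\bP)\nabla w .
\end{equation}
If the surface moves with velocity $\bu$, then
\begin{gather}
\dm\bn=-\bxi,\qquad \dm H=Dw-|\bH|^2w+\bv\cdot\nabla H,\label{dH}\\
\dm\dv\bu=\dv\dm\bu-\tr\bG^2+|\bxi|^2,\label{ddiv}\\
\dm\nabla f=\nabla\dm f-\bG^T\nabla f+(\bxi\cdot\nabla f)\bn,\qquad
[\dm,D]f=2\dv(\E\nabla f)-\nabla\dv\bu\cdot\nabla f.\label{comm}
\end{gather}
Differentiating the one-form $\rho\,\bu\cdot dX$ in time in material coordinates $X$ and taking its exterior derivative, we also get
\begin{equation}\label{kelvin}
\dm\zeta+\zeta\dv\bu=\curl\Big(\bP\dm(\rho\bu)+\frac\rho2\nabla|\bu|^2\Big),\qquad \zeta=\curl(\rho\bv).
\end{equation}
The area is conserved by \eqref{mainp}, and we normalize it to $|\Sp|$. We set
\[
E_b(\Gamma)=\frac12\int(H-H_0)^2-\frac12(2-H_0)^2|\Sp|.
\]
By \eqref{dH}, $\ddt E_b=-\int\W w$ whenever the area is conserved. In particular $\int\W\,\bn\cdot\br=0$ for rigid $\br$.

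\subsection{Assumptions on the Potential and the Coefficients}
\begin{enumerate}
\item[$(H_1)$] $\Psi(r)=F(r)-\frac{\theta_0}2r^2$, where $\theta_0\ge0$, the function $F\in C([-1,1])\cap C^\infty((-1,1))$ is convex, $F'(0)=0$, and
\[
|F'(r)|\,|\ln(1-|r|)|^{-1/2}\to\infty\quad\text{as }|r|\to1.
\]
\item[$(H_2)$] $\nu,m\in C^\infty([-1,1])$ are positive, and $\tilde\rho_1,\tilde\rho_2>0$.
\item[$(H_3)$] $H_0<6$.
\end{enumerate}
The logarithmic potential satisfies $(H_1)$. Condition $(H_3)$ says that the second variation of $E_b$ at the unit sphere, at fixed area, is positive modulo translations. We also fix an even integer $s\ge6$. All constants may depend on $s$ and on the quantities in $(H_1)$--$(H_3)$.

\subsection{Nearly Spherical Surfaces}
We denote by $\norm\cdot_j$ and $(\cdot,\cdot)_j$ the norm and the inner product of $H^j=H^j(\Sp)$. We write $D_0$ for the operator $D$ of the round sphere and $\Pi$ for the $L^2(\Sp)$-projection onto the spherical harmonics of degree one. For $j\ge0$,
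\begin{equation}\label{prod}
\begin{gathered}
\norm{f_1f_2}_j\le C\norm{f_1}_j\norm{f_2}_{\max\{j,2\}},\qquad
\norm{f_1f_2}_j\le C\norm{f_1}_{j+1}\norm{f_2}_{j+1},\\
\norm{f_1f_2}_s\le C\big(\norm{f_1}_s\norm{f_2}_{s-1}+\norm{f_1}_{s-1}\norm{f_2}_s\big).
\end{gathered}
\end{equation}
We consider translates of the surfaces parametrized by
\[
Y(y)=(1+h(y))y,\quad y\in\Sp,\qquad \norm h_{s+2}\le r_0,
\]
where $r_0>0$ is small and fixed. Functions and fields on $\Gamma$ are identified with their pullbacks, and $\partial_t$ is taken at fixed $y$. The induced metric $g=(1+h)^2g_0+dh\otimes dh$, with $g_0$ the round metric, is close to $g_0$ in $H^{s+1}$. Hence the Sobolev, Poincar\'e, and elliptic estimates hold on $\Gamma$ with constants independent of $h$. In particular, $1+D\colon H^{j+2}\to H^j$ is an isomorphism for $0\le j\le s$. For $\zeta$ and $f$ of zero mean, the problem $\curl(\rho\bv)=\zeta$, $\dv\bv=f$ has a unique tangential solution, and
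\begin{equation}\label{divcurl}
\norm\bv_{j+1}\le C(\norm\zeta_j+\norm f_j),\qquad 0\le j\le s,
\end{equation}
where $C$ depends on $\min\rho$ and $\norm\rho_{\max\{j+1,3\}}$. For a positive function $a$ we have the G\aa rding inequalities
\begin{equation}\label{garding}
\begin{aligned}
-(\dv(a\nabla f),f)_j&\ge c\norm f_{j+1}^2-C\norm f_j^2,&&0\le j\le s-1,\\
(aD^2f,f)_j&\ge c\norm f_{j+2}^2-C\norm f_j^2,&&2\le j\le s,
\end{aligned}
\end{equation}
with constants depending on $\min a$ and $\norm a_{\max\{j,3\}}$.

\begin{lemma}\label{lem:shape}
Let $r_0$ be small enough and $\Phi(h)=H[h]-2+\Pi h$.
\begin{enumerate}
\item[(i)] For $k\in\{s-2,s\}$, $\Phi$ is a diffeomorphism between neighborhoods of $0$ in $H^{k+2}$ and $H^k$. For $0\le j\le s$, the derivative $\Phi'(h)\colon H^{j+2}\to H^j$ has a uniformly bounded inverse, the norms $\norm h_{j+2}$ and $\norm{\Phi(h)}_j$ are equivalent, and $\norm{\bH-\bP}_j\le C\norm h_{j+2}$.
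\item[(ii)] Let $|\Gamma|=|\Sp|$, $\Pi h=0$, and $\K_0=(D_0-H_0)(D_0-2)$. Then $|\int_{\Sp}h|\le C\norm h_1^2$ and
\[
\norm{\W+\K_0h}_0\le C\norm h_6^2,\qquad
|2E_b-(\K_0h,h)_0|\le C\norm h_4\norm h_2^2,\qquad
c\norm h_2^2\le E_b\le C\norm h_2^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The curvature $H[h]$ is a smooth function of $(h,\nabla h,\nabla^2h)$, affine in $\nabla^2h$. By \eqref{dH}, $\Phi'(0)=D_0-2+\Pi$, which is invertible. Moreover, \eqref{prod} gives $\norm{\Phi(h)-\Phi'(0)h}_j\le Cr_0\norm h_{j+2}$, and $\Phi'(h)-\Phi'(0)$ has norm at most $Cr_0$. This proves (i).

The bound on the mean of $h$ follows by expanding the area. Since $2K=\frac12H^2-|\bH^\circ|^2$,
\begin{equation}\label{W2}
\W=-(D-H_0)(H-2)+\W_2,\qquad \W_2=(H-H_0)|\bH^\circ|^2+\frac{H_0}2(H-2)^2,
\end{equation}
so the linearization of $\W$ at the sphere is $-\K_0$. On surfaces of area $|\Sp|$, the energy $E_b$ differs by a constant from $\int(\frac12H^2-H_0H+H_0)$. This functional has first variation $-\W$, so its Hessian at the sphere is $\K_0$, and Taylor's formula gives the expansion of $E_b$. Finally, the eigenvalues of $D_0$ on harmonics of degree at least two are at least $6$. Hence $\K_0$ is coercive on these harmonics by $(H_3)$.
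\end{proof}

The next inequality of Korn type controls the normal component as well. It is the source of all damping of the shape.

\begin{lemma}\label{lem:korn}
If $r_0$ is small enough and $\dv\bet=0$ on $\Gamma$, then
\[
\norm{\bP\bet}_1+\norm\bet_0\le C\norm{\E(\bet)}_0+C\max\Big\{\int\rho\,\bet\cdot\br:\ \br\text{ rigid},\ \norm\br_0=1\Big\},
\]
where $C$ depends on $\rho$ only through its positive lower and upper bounds.
\end{lemma}

\begin{proof}
Let $\bv=\bP\bet$. Then $\bet\cdot\bn=-H^{-1}\dv\bv$ and $\E(\bet)=\E(\bv)-H^{-1}(\dv\bv)\bH$. On the round sphere this is the trace-free part of $\E(\bv)$. Writing $\bv=\nabla\phi+\nabla^\perp\psi$, Bochner's formula gives
\[
2\norm{\E(\bet)}_0^2=(D_0(D_0-2)\phi,\phi)_0+(D_0(D_0-2)\psi,\psi)_0 .
\]
The fields $\bet$ with $\phi,\psi$ of degree one are exactly the rigid ones. Hence the assertion holds for $h=0$ and $\rho=1$. The operator $\bv\mapsto\E(\bet)$ from $H^1$ to $L^2$ depends continuously on $h\in C^2$, so the assertion persists for small $h$ and $\rho=1$. For general $\rho$, apply this to $\bet-\br_0$, where $\br_0$ is the unweighted projection of $\bet$ onto the rigid fields, and estimate $\br_0$ from
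$\int\rho|\br_0|^2=\int\rho\,\bet\cdot\br_0-\int\rho(\bet-\br_0)\cdot\br_0$.
\end{proof}

\section{Main Results}\label{sec:main}

\begin{definition}[Strong solution]
We call $(\Gamma,\bu,\pi,\vphi)$ a strong solution to \eqref{mainp} on $[0,T]$ if
\[
\Gamma(t)=\{x_c(t)+(1+h(y,t))y:\ y\in\Sp\},\qquad x_c\in C^1([0,T];\R^3),\quad h>-1,
\]
if $|\vphi|<1$ everywhere and
\begin{align*}
&h\in C([0,T];H^{s+2})\cap C^1([0,T];H^s),\qquad \pi\in L^2(0,T;H^s),\\
&\bu\in C([0,T];H^s)\cap H^1(0,T;H^{s-2}),\qquad \bP\bu\in L^2(0,T;H^{s+1}),\\
&\vphi\in C([0,T];H^{s+2})\cap H^1(0,T;H^s),\qquad \mu\in L^2(0,T;H^{s+2}),
\end{align*}
and if \eqref{mainp} holds almost everywhere.
\end{definition}

The center $x_c$ is a matter of choice. Near the sphere we fix it by $\Pi h=0$. We call $(h_0,\bu_0,\vphi_0)$ \emph{admissible} if the surface $\Gamma_0$ defined by $h_0$ has area $|\Sp|$, $\Pi h_0=0$, $\dv\bu_0=0$, and $|\vphi_0|<1$.

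\begin{theorem}[Global well-posedness for large data]\label{thm:global}
Assume $(H_1)$--$(H_3)$. For every $R\ge1$ there exist positive numbers $\kappa_0,\eta,\delta,C_*$ with the following property. Let $\kappa\ge\kappa_0$, and let $(h_0,\bu_0,\vphi_0)$ be admissible with
\begin{gather}
\norm{\bu_0}_s+\norm{\vphi_0}_{s+2}+\kappa^{1/2}\norm{h_0}_{s+2}+(1-\max|\vphi_0|)^{-1}\le R,\label{data1}\\
\norm{\bu_0\cdot\bn_0}_0+\kappa^{1/2}\norm{h_0}_2\le\eta.\label{data2}
\end{gather}
Then \eqref{mainp} has a unique strong solution with these initial data on $[0,T]$ for every $T>0$. For all $t\ge0$,
\begin{equation}\label{bounds}
\norm{\bu(t)}_s+\norm{\vphi(t)}_{s+2}+\kappa^{1/2}\norm{h(t)}_{s+2}\le C_*,\qquad
\max|\vphi(t)|\le1-\delta .
\end{equation}
Moreover, $\norm{\E(\bu(t))}_{L^\infty}+\norm{\nabla\mu(t)}_{L^\infty}\to0$ as $t\to\infty$.
\end{theorem}

\begin{remark}
If $\Gamma_0=\Sp$ and $\bu_0$ is tangential, the left-hand side of \eqref{data2} vanishes. Thus every divergence-free tangential $\bu_0\in H^6$ and every $\vphi_0\in H^8$ with $|\vphi_0|<1$ give a global solution once $\kappa$ is large. The theorem does not cover large initial normal velocities. Nor does it cover membranes of moderate rigidity, for which the computations in \cite{BKNV} indicate that bulges can develop into pinch-offs.
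\end{remark}

\begin{theorem}[The rigid limit]\label{thm:limit}
Let $\Gamma_0=\Sp$, let $\bu_0\in H^s$ be tangential and divergence-free, and let $\vphi_0\in H^{s+2}$ with $|\vphi_0|<1$. As $\kappa\to\infty$, the solutions of Theorem~\ref{thm:global} satisfy $h^\kappa\to0$ in $L^\infty(0,\infty;H^{s+2})$ and, for every $T>0$,
\[
(x_c^\kappa,\bu^\kappa,\vphi^\kappa)\to(x_c,\bu,\vphi)\quad\text{in }C^1([0,T];\R^3)\times C([0,T];H^{s-1})\times C([0,T];H^{s+1}).
\]
The limit solves the problem of \cite{AGP1,AGP2} on $\Gamma(t)=x_c(t)+\Sp$, that is, \eqref{mainp} with the first equation replaced by its tangential part. The motion of the center is determined by $\int\rho\bu=\int\rho(\vphi_0)\bu_0$. If $\tilde\rho_1=\tilde\rho_2$, then $x_c\equiv0$.
\end{theorem}

\section{Estimates for a Damped Plate System with a Large Parameter}\label{sec:plate}

Let $g(t)$ be a family of metrics on $\Sp$, with $L^2$-product $\langle\cdot,\cdot\rangle$ and $D=-\Delta_g$. Put $D_1=D-H_0$ and $D_2=D-2$. For positive functions $\rho$ and $a$, we define the self-adjoint operators
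\[
\A_a=-\dv(\rho^{-1}\nabla\,\cdot\,)+\rho^{-1}a^2,\qquad
\B_a=\rho^{-1}-\rho^{-1}a\,\A_a^{-1}\,a\rho^{-1},\qquad \B=\B_2 .
\]
They will arise from the elimination of the pressure. Given vector fields $\btau,\bbeta$ and a function $\gamma$, we consider the following system for $W=(q,w)$:
\begin{equation}\label{lin}
\begin{cases}
\partial_tq-\btau\cdot\nabla q=\eps^{-1}D_2w+F_q,\\
\partial_tw+\bbeta\cdot\nabla w+\gamma w=-\eps^{-1}\B D_1q+F_w,\\
W(0)=W_0 .
\end{cases}
\end{equation}

\begin{proposition}\label{prop:lin}
Let $0<\eps\le1$ and $k\in\{s-2,s\}$. Assume that on $[0,T]$
\begin{gather*}
g\ge A^{-1}g_0,\qquad \rho,\gamma\ge A^{-1},\qquad \norm g_{s+1}+\norm\rho_s+\norm\gamma_s\le A,\\
\lambda:=\norm{\partial_tg}_{s-1}+\norm{\partial_t\rho}_{s-1}+\norm\btau_s+\norm\bbeta_s\in L^1(0,T).
\end{gather*}
For $W_0\in H^k$ and $\mathsf F=(F_q,F_w)\in L^1(0,T;H^k)$, problem \eqref{lin} has a unique solution $W\in C([0,T];H^k)$. There are $c,C>0$, depending on $A$ but not on $\eps$ or $T$, such that, with $\Lambda(r,t)=\int_r^t(C\lambda-c)$ and $W_*=\sup_{[0,T]}\norm W_0$,
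\begin{align}
\norm{W(t)}_k&\le Ce^{\Lambda(0,t)}\big(\norm{W_0}_k+W_*\big)+C\int_0^te^{\Lambda(r,t)}\big(\norm{\mathsf F(r)}_k+W_*\big)\,dr,\label{linest}\\
W_*&\le C\exp\Big(C\int_0^T(\eps^{-1}+\lambda)\Big)\Big(\norm{W_0}_0+\int_0^T\norm{\mathsf F}_0\Big).\label{linL2}
\end{align}
\end{proposition}

\begin{proof}
In the first three steps, the coefficients and the solution are assumed to be smooth.

\textbf{Step 1. The energy.} Write $k=2j+2$ and set
\[
\K=D_1D_2,\qquad \mathcal P=D_1\B(\K\B)^jD_1,\qquad \mathcal Q=\K(\B\K)^j,\qquad
e=\langle\mathcal Pq,q\rangle+\langle\mathcal Qw,w\rangle .
\]
The operators $\mathcal P$ and $\mathcal Q$ are symmetric, and $\mathcal PD_2=D_1\B\mathcal Q$. Therefore
\begin{equation}\label{cancel}
\langle\mathcal Pq,D_2w\rangle=\langle\mathcal Qw,\B D_1q\rangle .
\end{equation}
Both products are symmetric about their middle factor, which is either $\B$ or $\K=(D-1-\frac{H_0}2)^2-(1-\frac{H_0}2)^2$. Splitting them there, each of the two bilinear forms can be written as
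\begin{equation}\label{split}
\langle\B Zf,Zf'\rangle\qquad\text{or}\qquad \langle Zf,Zf'\rangle-(1-\tfrac{H_0}2)^2\langle Z'f,Z'f'\rangle .
\end{equation}
Here $Z$ is a product of factors $\B$ and of $k/2$ factors of the form $D-\mathrm{const}$, and $Z'$ is a similar product with $k/2-1$ such factors. In both, the first factor to act is of the form $D-\mathrm{const}$.

For $0\le i\le s-2$, the operators $\B-\rho^{-1}\colon H^i\to H^{i+2}$ and $[D,\rho^{-1}]\colon H^{i+1}\to H^i$ are bounded. Consequently
\begin{equation}\label{princ}
\langle\mathcal Qf,f'\rangle=\langle\rho^{-j}D^{k/2}f,D^{k/2}f'\rangle+O\big(\norm f_{k-1}\norm{f'}_k+\norm f_k\norm{f'}_{k-1}\big),
\end{equation}
and the same holds for $\mathcal P$ with $\rho^{-j-1}$ in place of $\rho^{-j}$. In particular,
\[
c\norm W_k^2-C\norm W_0^2\le e\le C\norm W_k^2,\qquad
\langle\mathcal Qw,\gamma w\rangle\ge c\norm w_k^2-C\norm w_{k-1}\norm w_k .
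\]

\textbf{Step 2. Its time derivative.} Let $\partial_{\bbeta}=\partial_t+\bbeta\cdot\nabla$ and $\mathsf k=\partial_tg+\mathcal L_{\bbeta}g$, where $\mathcal L$ is the Lie derivative. Then $\norm{\mathsf k}_{s-1}+\norm{\partial_{\bbeta}\rho}_{s-1}\le C\lambda$, and
\[
[\partial_{\bbeta},D]f=\dv(\mathsf k\nabla f)-\tfrac12\nabla\tr\mathsf k\cdot\nabla f,\qquad
\ddt\int f=\int\big(\partial_{\bbeta}f+\tfrac12f\tr\mathsf k\big).
\]
Hence, for $0\le i\le s-2$, the commutators $[\partial_{\bbeta},D]$ and $[\partial_{\bbeta},\A_2]$ map $H^{i+2}$ to $H^i$ with norm at most $C\lambda$. Since $[\partial_{\bbeta},\A_2^{-1}]=-\A_2^{-1}[\partial_{\bbeta},\A_2]\A_2^{-1}$, the commutator $[\partial_{\bbeta},\B]$ has norm at most $C\lambda$ on $H^i$. Thus $[\partial_{\bbeta},Z]$ and $[\partial_{\bbeta},Z']$ map $H^k$ to $L^2$ with norm at most $C\lambda$, and \eqref{split} gives
\[
\ddt\langle\mathcal Qw,w\rangle=2\langle\mathcal Qw,\partial_{\bbeta}w\rangle+O(\lambda)\norm w_k^2 .
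\]
The same holds for $\mathcal P$ and $q$, with $-\btau$ in place of $\bbeta$. We now insert \eqref{lin}. The terms containing $\eps^{-1}$ cancel by \eqref{cancel}, and we obtain
\begin{equation}\label{de}
\ddt e\le-c\norm w_k^2+C\mathcal R,\qquad
\mathcal R:=\big(\norm W_{k-1}+\lambda\norm W_k+\norm{\mathsf F}_k\big)\norm W_k .
\end{equation}

\textbf{Step 3. Damping of $q$.} Let $e_1=\eps\langle D^{k/2}q,D^{k/2-1}w\rangle$, so that $|e_1|\le C\norm W_{k-1}^2$. By \eqref{lin},
\[
\ddt e_1\le\langle D^{k/2-1}D_2w,D^{k/2}w\rangle-\langle D^{k/2}q,D^{k/2-1}\B D_1q\rangle+C\mathcal R
\le C\norm w_k^2-c\norm q_k^2+C\mathcal R .
\]
For $c_1$ small and $C_1$ large, $\tilde e=e+c_1e_1+C_1W_*^2$ is equivalent to $\norm W_k^2+W_*^2$. Interpolating $\norm W_{k-1}$ between $\norm W_k$ and $\norm W_0$, we find
\[
\ddt\tilde e+2c\,\tilde e\le C\lambda\tilde e+C(\norm{\mathsf F}_k+W_*)\,\tilde e^{1/2},
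\]
which implies \eqref{linest}. To get \eqref{linL2}, differentiate $\langle q,q\rangle+\langle\rho w,w\rangle$. The terms $\eps^{-1}\langle Dw,q\rangle$ cancel, and $\rho\B D_1-D$ is bounded on $L^2$.

\textbf{Step 4. Existence and uniqueness.} The proof of \eqref{linL2} applies to every solution in $L^\infty(0,T;H^k)$, which gives uniqueness. For smooth coefficients and data, Steps 1 and 2 give estimates of all even orders. These persist when $\varsigma D^2W$, $\varsigma>0$, is added to the left-hand side of \eqref{lin}. The modified system is parabolic, and letting $\varsigma\to0$ we obtain a smooth solution.

In the general case we mollify coefficients and data. The corresponding solutions are bounded in $L^\infty(0,T;H^k)$ and converge in $C([0,T];H^{k-1})$ along a subsequence. The limit solves \eqref{lin}, satisfies both estimates, and is weakly continuous in $H^k$. We can repeat this construction forward and backward from any time $t_0$, since the sign of $\gamma$ plays no role on bounded intervals. By uniqueness and Step 2, $\limsup_{t\to t_0}e(t)\le e(t_0)$. Together with \eqref{princ}, this yields continuity in $H^k$.
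\end{proof}

\section{Reformulation and Local Well-Posedness}\label{sec:local}

From now on $\eps=\kappa^{-1/2}\le1$.

\subsection{A Moving Frame}
Consider a strong solution whose surface is close to a unit sphere. Let $\br_t$ be the orthogonal projection of the velocity onto the rigid fields with respect to the product $\int\rho\,\bu\cdot\bu'$. We pass to the frame which moves with $\br_t$. Its coordinates $x$ are related to the laboratory coordinates by $x_{\rm lab}=x_0(t)+Q(t)x$, where $Q^T\dot Qx=\Omega\times x$. In what follows $\bu$ denotes the velocity relative to this frame, so that
\begin{equation}\label{orth}
\int\rho\,\bu\cdot\br=0\qquad\text{for all rigid }\br .
\end{equation}
By the implicit function theorem we can write $\Gamma(t)=\mathbf c(t)+Y(\Sp,t)$ with $\Pi h=0$. System \eqref{mainp} keeps its form, except that
\begin{equation}\label{fict}
\bff=\rho\big(\mathbf a+\bal\times Y+\Omega\times(\Omega\times Y)+2\Omega\times\bu\big)+\Omega\times\bJ
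\end{equation}
is added to the left-hand side of the momentum equation. Here $\bal=\dot\Omega$ and $\mathbf a=Q^T\ddot x_0+\dot\Omega\times\mathbf c+\Omega\times(\Omega\times\mathbf c)$. Testing that equation with a fixed rigid field gives $\ddt\int\rho\,\bu\cdot\br=\int(\bu\cdot\nabla_{\bJ}\br-\bff\cdot\br)$. Hence \eqref{orth} is preserved if and only if
\begin{equation}\label{aalpha}
\int\bff\cdot\br=\int\bu\cdot\nabla_{\bJ}\br\qquad\text{for all rigid }\br .
\end{equation}
This is a linear system for $(\mathbf a,\bal)$ with a positive definite matrix, and
\begin{equation}\label{aest}
|\mathbf a|+|\bal|\le C(|\Omega|+\norm\bu_0+\norm\bJ_0)^2 .
\end{equation}
Conversely, $Q$ and $x_0$ are recovered from a solution in the frame by solving ordinary differential equations.

The kinematic condition reads $(\dot{\mathbf c}+y\,\partial_th)\cdot\bn=w$. It is equivalent to $\dot{\mathbf c}=\bb$ and $\partial_th=z$, where $\bb\in\R^3$ and $z$ are uniquely determined by
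\begin{equation}\label{kin}
z=\frac{w-\bb\cdot\bn}{y\cdot\bn},\qquad \Pi z=0 .
\end{equation}
With $\btau=\bP(\bb+zy)$ we have $\dm=\partial_t+(\bv-\btau)\cdot\nabla$.

\subsection{The Reduced System}
We introduce
\[
q=\eps^{-1}(H-2),\qquad \zeta=\curl(\rho\bv),\qquad \chi=(1+D)\vphi,\qquad p=\pi+2\nu w .
\]
By \eqref{visc} and $\zeta=\rho\curl\bv+\nabla^\perp\rho\cdot\bv$, the momentum equation becomes
\begin{equation}\label{mom}
\rho\,\dm\bu=\frac\nu\rho\nabla^\perp\zeta+\bR-\nabla p+(Hp+\kappa\W+\mathcal N)\bn,
\end{equation}
where
\begin{align*}
\bR={}&2\E\nabla\nu+2w\nabla\nu+2\nu K\bv-\frac\nu\rho\big((\curl\bv)\nabla^\perp\rho+\nabla^\perp(\nabla^\perp\rho\cdot\bv)\big)-\bG\bJ\\
&-\bP\dv(\nabla\vphi\otimes\nabla\vphi)-\bP\bff+2\nu\big(\bH-(H-1)\bP\big)\nabla w,\\
\mathcal N={}&-2\nu Hw-2\nu\,\E:\bH^\circ+\bH\nabla\vphi\cdot\nabla\vphi-\bff\cdot\bn-\bJ\cdot\bxi .
\end{align*}
The first term of $\mathcal N$ provides the damping. The last term of $\bR$ vanishes on the sphere. Dividing \eqref{mom} by $\rho$, taking the divergence, and using \eqref{ddiv}, we get
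\begin{equation}\label{press}
\begin{gathered}
\A_Hp=\mathcal Z-\kappa\rho^{-1}H\W,\\
\mathcal Z=\tr\bG^2-|\bxi|^2-\nabla(\nu\rho^{-2})\cdot\nabla^\perp\zeta-\dv(\rho^{-1}\bR)-\rho^{-1}H\mathcal N .
\end{gathered}
\end{equation}
We insert $p$ in the normal part of \eqref{mom}, using $\bn\cdot\dm\bu=\dm w+\bxi\cdot\bv$ and \eqref{W2}. Together with \eqref{dH}, \eqref{kelvin}, and \eqref{comm}, this yields
\begin{equation}\label{red}
\begin{cases}
\partial_tq-\btau\cdot\nabla q=\eps^{-1}D_2w+F_q,\\
\partial_tw+\bbeta\cdot\nabla w+\gamma w=-\eps^{-1}\B D_1q+F_w,\\
\partial_t\zeta-\dv(\nu\rho^{-1}\nabla\zeta)=F_\zeta,\\
\partial_t\chi+mD^2\chi=F_\chi,\\
\dot\Omega=\bal,
\end{cases}
\end{equation}
with $\gamma=4\nu/\rho$, $\bbeta=2\bv-\btau+\bJ/\rho$, and
\begin{align*}
F_q={}&-\eps^{-1}(|\bH|^2-2)w,\\
F_w={}&\eps^{-1}(\B-\B_H)D_1q+\eps^{-2}\B_H\W_2+\rho^{-1}H\A_H^{-1}\mathcal Z\\
&+\rho^{-1}\big(\bH\bv\cdot(\rho\bv+\bJ)+\bH\nabla\vphi\cdot\nabla\vphi-2\nu\,\E:\bH^\circ-2\nu(H-2)w-\bff\cdot\bn\big),\\
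F_\zeta={}&-(\bv-\btau)\cdot\nabla\zeta-\zeta\dv\bu+\curl(\bR-\bv\dv\bJ)+\tfrac12\dv(|\bu|^2\nabla^\perp\rho),\\
F_\chi={}&mD^2(\vphi-\Psi'(\vphi))-[D,m]D\mu-mD\mu+(1+D)(\nabla m\cdot\nabla\mu)\\
&+2\dv(\E\nabla\vphi)-(\bv-\btau)\cdot\nabla\chi .
\end{align*}

We regard \eqref{red} as a closed system for
\[
U=(q,w,\zeta,\chi,\Omega)\in\X^k:=H^k\times H^k\times H^{k-1}\times H^k\times\R^3 .
\]
Given $U$, we define successively $h=\Phi^{-1}(\eps q)$, $\vphi=(1+D)^{-1}\chi$, $\mu=\chi-\vphi+\Psi'(\vphi)$, and $\bv$ by
\[
\curl(\rho\bv)=\zeta-\overline\zeta,\qquad \dv\bv=\overline{Hw}-Hw .
\]
The remaining quantities are then given by \eqref{fict}, \eqref{aalpha}, and \eqref{kin}.

\begin{lemma}\label{lem:equiv}
A solution of \eqref{red} in the class of Proposition~\ref{prop:local} below, whose initial value comes from admissible data, defines a strong solution to \eqref{mainp}.
\end{lemma}

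\begin{proof}
By \eqref{dH} and the translation invariance of $H$, we have $\Phi'(h)z=Dw-|\bH|^2w+\btau\cdot\nabla H$. The first equation in \eqref{red} therefore says that $\Phi'(h)(\partial_th-z)=\btau\cdot\nabla\Pi h$. Since $\Pi z=0$, it follows that $\norm{\Pi\partial_th}_0\le C\norm{\Pi h}_0$. Hence $\Pi h=0$, $\partial_th=z$, and $H=2+\eps q$. Setting $\dot{\mathbf c}=\bb$, we obtain a surface which moves with $\bu$.

The function $\dv\bu=\overline{Hw}$ is constant in space. Thus \eqref{comm} and the fourth equation give $(1+D)(\dm\vphi-\dv(m\nabla\mu))=0$, which is the Cahn--Hilliard equation. The third equation preserves $\int\zeta=0$, so $\zeta=\curl(\rho\bv)$.

Define $p$ by \eqref{press}, and let $\mathbf S$ be the difference of the two sides of \eqref{mom}. The second equation says that $\mathbf S\cdot\bn=0$, and the third, by \eqref{kelvin}, that $\curl\mathbf S=0$. Hence $\mathbf S=\nabla\phi$ for some function $\phi$. By \eqref{ddiv} and \eqref{press}, $\dv(\rho^{-1}\nabla\phi)=\ddt\overline{Hw}$. Integration over $\Gamma$ shows that this constant vanishes. So $\mathbf S=0$ and $\dv\bu=0$. Finally, \eqref{orth} follows from \eqref{aalpha}, and the required regularity follows from \eqref{divcurl}, \eqref{press}, and the equations.
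\end{proof}

\subsection{Local Solutions}
We set $\norm U_{\Y^k}=\norm U_{L^\infty(0,T;\X^k)}+\norm\zeta_{L^2(0,T;H^k)}+\norm\chi_{L^2(0,T;H^{k+2})}$.

\begin{proposition}\label{prop:local}
For every $R_1\ge1$ there is $\eps_1>0$, and for every $\eps\le\eps_1$ there is $T=T(R_1,\eps)>0$, such that the following holds. If $\norm{U_0}_{\X^s}\le R_1$ and $\max|\vphi_0|\le1-R_1^{-1}$, then \eqref{red} has a unique solution $U\in C([0,T];\X^s)$ with $U(0)=U_0$, $\norm U_{\Y^s}<\infty$, and $|\vphi|<1$.
\end{proposition}

\begin{proof}
All quantities in \eqref{red} are obtained from $U$ by products, smooth functions, and solution operators of elliptic problems. Let $k\in\{s-2,s\}$ and note that $k-2\ge2$. By \eqref{prod}, \eqref{divcurl}, and Lemma~\ref{lem:shape}, the quantities
\[
h,\vphi\in H^{k+2},\qquad \bH,\bu,\btau,\mu\in H^k,\qquad \bG,\bxi,\bJ,\bR,\mathcal N\in H^{k-1},\qquad \mathcal Z\in H^{k-2}
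\]
are Lipschitz functions of $U\in\X^k$ on bounded sets where $\eps\norm q_s$ is small and $\vphi$ stays away from $\pm1$. We need $\bbeta,F_q,F_w\in H^k$ and $F_\zeta,F_\chi\in H^{k-2}$. This requires more than $U\in\X^k$ only in two kinds of terms. The term $\E:\bH^\circ$ in $F_w$ needs $\zeta\in H^k$. The terms containing $\bJ$ or third derivatives of $\mu$ need $\chi\in H^{k+1}$. These terms are affine in $\zeta$ and in the derivatives of $\mu$, respectively. Thus, on such sets,
\begin{equation}\label{count}
\begin{aligned}
\norm\bbeta_s+\norm{F_q}_s+\norm{F_w}_s&\le C(1+\norm\zeta_s+\norm\chi_{s+1}),\\
\norm{F_\zeta}_{s-2}+\norm{F_\chi}_{s-2}&\le C(1+\norm\chi_{s+1}).
\end{aligned}
\end{equation}
For two states, with differences denoted by $[\,\cdot\,]$, we have in the same way
\begin{equation}\label{lip}
\begin{aligned}
\norm{[\bbeta]}_{s-2}+\norm{[F_q]}_{s-2}+\norm{[F_w]}_{s-2}&\le C\big(\norm{[U]}_{\X^{s-2}}+\norm{[\zeta]}_{s-2}+\norm{[\chi]}_{s-1}\big),\\
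\norm{[F_\zeta]}_{s-4}+\norm{[F_\chi]}_{s-4}&\le C\big(\norm{[U]}_{\X^{s-2}}+\norm{[\chi]}_{s-1}\big).
\end{aligned}
\end{equation}
In this proof constants may depend on $\eps$, unless stated otherwise.

Let $\mathbb B$ be the set of all $U$ with $U(0)=U_0$, $\norm U_{\Y^s}\le M_1$, and $\norm{\partial_tU}_{L^2(0,T;H^{s-2})}\le M_2$. It is complete with respect to the norm of $\Y^{s-2}$. We take $\eps_1M_1$ small. For $U\in\mathbb B$, differentiating $\Phi(h)=\eps q$ and $(1+D)\vphi=\chi$ shows that $\partial_th$ and $\partial_t\vphi$ are bounded in $L^2(0,T;H^s)$. Hence, for small $T$, we have $|\vphi|\le1-(2R_1)^{-1}$, and the assumptions of Proposition~\ref{prop:lin} hold with $A=A(R_1)$ and $\int_0^T\lambda\le CT^{1/2}$.

Let $\widetilde U$ solve the linear system obtained from \eqref{red} by computing all coefficients, $F_q,F_w,F_\zeta,F_\chi$, and $\bal$ from $U$. The first two equations are solved by Proposition~\ref{prop:lin}, and the next two by \eqref{garding} and Lions' theorem. By \eqref{count} and $\norm\chi_{s+1}^2\le C\norm\chi_s\norm\chi_{s+2}$, the right-hand sides have norm at most $CT^{1/4}$ in $L^1(0,T;H^s)$ and in $L^2(0,T;H^{s-2})$, respectively. So $\norm{\widetilde U}_{\Y^s}\le C(R_1)$ for small $T$, with $C(R_1)$ independent of $M_1$, $M_2$, and $\eps$. We choose $M_1=C(R_1)$. The equations then bound $\partial_t\widetilde U$ in terms of $M_1$ and $\eps$, which fixes $M_2$. Thus $U\mapsto\widetilde U$ maps $\mathbb B$ into itself.

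The difference of two images solves the same type of linear system, with zero initial value. Its right-hand side consists of the terms in \eqref{lip} and of differences of the linear operators applied to one of the images. That image is bounded in $\X^s$. Hence the latter terms are bounded by $C(\norm{[U]}_{\X^{s-2}}+\norm{[\bbeta]}_{s-2})$ in $H^{s-2}$ for the first two equations, and by $C\norm{[U]}_{\X^{s-2}}$ in $H^{s-4}$ for the next two. Proposition~\ref{prop:lin} with $k=s-2$ and \eqref{garding} give
\[
\norm{[\widetilde U]}_{\Y^{s-2}}\le CT^{1/4}\norm{[U]}_{\Y^{s-2}} .
\]
For small $T$ there is therefore a fixed point, which is continuous in $\X^s$ by the linear theory. The same estimate, applied on short intervals to two solutions, proves uniqueness.
\end{proof}

\section{Proof of Theorem \ref{thm:global}}\label{sec:proof}

\textbf{Step 0. The bootstrap assumption.} We denote by $C_0$ and $c_0$ positive constants which depend only on $R$. By \eqref{data1}, the initial state satisfies $\norm{U_0}_{\X^s}\le C_0$. Let $M\ge1+\norm{U_0}_{\X^s}$ be a number which will be fixed at the end in terms of $R$. Let $[0,T)$ be the maximal interval on which the solution of \eqref{red} exists and satisfies
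\begin{equation}\label{boot}
\norm{U(t)}_{\X^s}\le M .
\end{equation}
Constants which may also depend on $M$ are denoted by $C_M$, and $O(\eps)$ stands for a quantity bounded by $C_M\eps$. No constant depends on $\eps$ or $T$. We take $\eps$ and $\eta$ small depending on $R$ and $M$. By Lemma~\ref{lem:shape},
\begin{equation}\label{geo}
\norm h_{s+2}+\norm{\bH-\bP}_s\le CM\eps .
\end{equation}
Our goal is to replace $M$ in \eqref{boot} by $C_0$.

\medskip
\textbf{Step 1. Energy, chemical potential, and strict separation.} We test the momentum equation in the laboratory frame with the velocity $\bu_{\rm lab}$, and the Cahn--Hilliard equation with $\mu$. Using \eqref{comm}, we find
\[
\ddt\Big(\int\Big(\frac\rho2|\bu_{\rm lab}|^2+\frac12|\nabla\vphi|^2+\Psi(\vphi)\Big)+\kappa E_b\Big)+\int\big(2\nu|\E|^2+m|\nabla\mu|^2\big)=0 .
\]
By \eqref{orth}, $\int\rho|\bu_{\rm lab}|^2=\int\rho|\br_t|^2+\int\rho|\bu|^2$. With $d:=\norm\E_0^2+\norm{\nabla\mu}_0^2$, Lemmas~\ref{lem:shape} and~\ref{lem:korn} yield
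\begin{equation}\label{energy}
\norm{\br_t}_0+|\Omega|+\norm\bu_0+\norm\vphi_1+\norm q_0+\int_0^Td\le C_0,\qquad
\norm\bv_1+\norm\bu_0+|\bb|\le Cd^{1/2}.
\end{equation}

In this step let $A=\norm{\nabla\mu}_{L^2(\Gamma)}$ and $B=\norm{\nabla\dm\vphi}_{L^2(\Gamma)}$. The mean $\overline\vphi$ is conserved, and $|\overline\vphi|\le1-R^{-1}$. Hence $|F'(r)|\le C_0F'(r)(r-\overline\vphi)+C_0$ for $|r|<1$, cf.\ \cite{KNP}. Testing the equation for $\mu$ with $\vphi-\overline\vphi$ gives $|\overline\mu|\le C_0(1+A)$. Testing it with $-\Delta\vphi$ and with $|F'(\vphi)|^{l-2}F'(\vphi)$ gives, for $l\ge2$,
\begin{equation}\label{Fp}
\norm\vphi_2^2\le C_0(1+A),\qquad
\norm{F'(\vphi)}_{L^l}\le\norm{\mu+\theta_0\vphi}_{L^l}\le C_0\sqrt l\,(1+A).
\end{equation}
In particular, $\norm{\nabla\vphi}_{L^\infty}\le C\norm\vphi_{W^{2,4}}\le C_0(1+A)$.

By \eqref{comm}, $\dm\mu=D\dm\vphi+2\dv(\E\nabla\vphi)+\Psi''(\vphi)\dm\vphi$, and therefore
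\begin{multline*}
\frac12\ddt\int m|\nabla\mu|^2+B^2+\int\Psi''(\vphi)|\dm\vphi|^2\\
=2\int\E\nabla\vphi\cdot\nabla\dm\vphi-\int m\,\E\nabla\mu\cdot\nabla\mu+\frac12\int m'(\vphi)\dm\vphi\,|\nabla\mu|^2 .
\end{multline*}
We have $\norm{\dm\vphi}_0^2\le CAB$. Ladyzhenskaya's inequality gives $\norm{\nabla\mu}_{L^4}^2\le CA\norm{\Delta\mu}_0$ and $\norm{\nabla\vphi}_{L^4}^2\le C_0(1+A)^{1/2}$. Since $m\Delta\mu=\dm\vphi-\nabla m\cdot\nabla\mu$, it follows that
\[
\norm{\nabla\mu}_{L^4}^2\le C_0\big(A^{3/2}B^{1/2}+(1+A)^{1/2}A^2\big).
\]
The right-hand side of the identity above is bounded by
$C_0\norm\E_0(1+A)B+C(\norm\E_0+A^{1/2}B^{1/2})\norm{\nabla\mu}_{L^4}^2$.
Using $\Psi''\ge-\theta_0$ and Young's inequality, we arrive at
\[
\ddt\int m|\nabla\mu|^2+B^2\le C_0\,d\,(1+A^2).
\]
Gronwall's lemma, \eqref{energy}, and \eqref{aest} now give
\begin{equation}\label{mu}
\norm\mu_1+\norm{\nabla\vphi}_{L^\infty}+|\mathbf a|+|\bal|+\int_0^TB^2\le C_0 .
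\end{equation}

Suppose that $\vphi=1-\delta'$ at some point, with $\delta'\le e^{-2}$. Then $\vphi\ge1-2\delta'$ on a set of area at least $c_0\delta'^2$. Taking $l=|\ln\delta'|$ in \eqref{Fp}, we get $F'(1-2\delta')\le C_0|\ln\delta'|^{1/2}$. By $(H_1)$, this bounds $\delta'$ from below. The same argument applies near $-1$, so that
\begin{equation}\label{sep}
|\vphi|\le1-\delta\qquad\text{with }\delta=\delta(R)>0 .
\end{equation}

\medskip
\textbf{Step 2. The shape oscillations stay small.} We show that
\begin{equation}\label{small}
\norm q_{s-1}+\norm{\partial_th}_{s-1}\le\vartheta:=C_M(\eta^2+\eps)^{1/(2s)} .
\end{equation}
The last three equations of \eqref{red} contain no negative power of $\eps$. Hence \eqref{boot} and \eqref{sep} imply
\begin{equation}\label{slowdt}
\norm{\partial_th}_s+\norm{\partial_t\vphi}_{s-2}+\norm{\partial_t\zeta}_{s-3}+\norm{\partial_t\mu}_{s-4}+|\dot\Omega|\le C_M .
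\end{equation}

\textit{Slow and fast velocities.} Let $\mathcal S(t)$ be the space of all fields $\be+\bsig$ on $\Gamma(t)$, where $\be$ is constant and $\bsig=\nabla^\perp\psi$ is tangential and divergence-free. The two summands are orthogonal in $L^2(\Gamma)$. We split
\[
\bu=\bu_s+\bu_f,\qquad \bu_s=\be+\bsig\in\mathcal S(t),\qquad \rho\bu_f\perp\mathcal S(t).
\]
By \eqref{orth}, $\bu_s$ solves the coercive problem $\int\rho\,\bu_s\cdot(\be'+\nabla^\perp\psi')=-\int\zeta\psi'$ for all $\be',\psi'$. It is thus a smooth function of $(h,\vphi,\zeta)$, and \eqref{slowdt} gives $\norm{\bu_s}_3+\norm{\partial_t\bu_s}_2\le C_M$.

For a function $f$, let $\bL f$ be the component of $f\bn+\nabla D^{-1}(Hf-\overline{Hf})$ which is orthogonal to $\mathcal S(t)$ with weight $\rho$. The operators $\bL$ and $\partial_t\bL$ are bounded by $C_M$ on $L^2$ and on $H^1$. If $\int Hf=0$, then $\dv\bL f=0$. Moreover, $\bn\cdot\bL f-f$ is the normal part of a constant vector, and therefore $\int\W\,\bn\cdot\bL f=\int\W f$. For every divergence-free field $\bet$, the component orthogonal to $\mathcal S(t)$ is $\bL(\bet\cdot\bn)$. In particular, $\bL(\bb\cdot\bn)=0$ and
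\[
\bu_f=\bL w=\bL\big((y\cdot\bn)\partial_th\big).
\]
The normal part of $\boldsymbol\omega\times Y$ is $O(\eps)|\boldsymbol\omega|$. Hence, for rigid $\br$,
\begin{equation}\label{rig}
\norm{\bL(\br\cdot\bn)}_0\le C_M\eps\norm\br_0,\qquad
\Big|\int\rho\,\bu_f\cdot\br\Big|\le C_M\eps\norm{\bu_f}_0\norm\br_0 .
\end{equation}
For small $\eps$, Lemma~\ref{lem:korn} then gives $\int2\nu|\E(\bu_f)|^2\ge2c_1\int\rho|\bu_f|^2$ with a constant $c_1>0$.

\textit{The energy of the oscillations.} Let $e_f=\frac12\int\rho|\bu_f|^2+\kappa E_b$. We first compute $\int\rho\,\bu_f\cdot\dm\bu_s$. Differentiating $\bsig\cdot\bn=0$ gives $\bn\cdot\dm\bsig=\bxi\cdot\bsig$. Differentiating $\int\bsig\cdot\nabla\phi=0$ for a function with $\dm\phi=0$, and using \eqref{comm}, gives $\int(\dm\bsig-\bG\bsig)\cdot\nabla\phi=0$. Hence $\dm\bsig-\nabla_{\bsig}\bu$ is tangential and divergence-free, and so it belongs to $\mathcal S(t)$. It follows that
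\[
\int\rho\,\bu_f\cdot\dm\bu_s=\int\rho\,\bu_f\cdot\nabla_{\bsig}\bu
=\int\rho\,\bu_f\cdot\nabla_{\bsig}\bsig-\frac12\int(\bsig\cdot\nabla\rho)|\bu_f|^2 .
\]
Now we test the momentum equation with $\bu_f$. The pressure drops out, and the bending force contributes $-\kappa\ddt E_b$. In $\bff$, the term $2\rho\,\Omega\times\bu_f$ does no work, and $\rho(\mathbf a+\bal\times Y)$ contributes $O(\eps)$ by \eqref{rig}. Using $\dm\rho=-\dv\bJ$, we obtain
\begin{equation}\label{ef}
\ddt e_f+\int2\nu|\E(\bu_f)|^2=\frac12\int(\bsig\cdot\nabla\rho)|\bu_f|^2+\int\mathbf k\cdot\bu_f+O(\eps),
\end{equation}
where
\[
\mathbf k=\dv\big(2\nu\E(\bsig)-\nabla\vphi\otimes\nabla\vphi\big)-\nabla_{\rho\bsig+\bJ}\bsig-\rho\,\Omega\times(\Omega\times Y+2\bu_s)-\Omega\times\bJ .
\]
The force $\mathbf k$ is large, but it varies slowly: $\norm{\mathbf k}_0+\norm{\partial_t\mathbf k}_0\le C_M$ by \eqref{slowdt}. So the functional $\ell_t(f)=\int\mathbf k\cdot\bL((y\cdot\bn)f)$ and its time derivative are bounded by $C_M$ on $L^2$. By \eqref{geo},
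\begin{equation}\label{osc}
\int\mathbf k\cdot\bu_f=\ell_t(\partial_th)=\ddt\big(\ell_t(h)\big)+O(\eps),\qquad \ell_t(h)=O(\eps).
\end{equation}

\textit{Equipartition.} Let $\hat h=\int Hh/\int H$ and $\bet=\bL(h-\hat h)$. Then $\dv\bet=0$ and $\norm\bet_1=O(\eps)$. By Lemma~\ref{lem:shape}, $\hat h=O(\eps^2)$. Since $\int H(y\cdot\bn)\partial_th=\int H(w-\bb\cdot\bn)=0$ and $y\cdot\bn=1+O(\eps)$, we also have $\ddt\hat h=O(\eps)$. Therefore $\dm\bet=\bu_f+O(\eps)$ in $L^2$. Again by Lemma~\ref{lem:shape},
\[
\kappa\int\W\,\bn\cdot\bet=\kappa\int\W(h-\hat h)=-2\kappa E_b+O(\eps).
\]
We test the momentum equation with $\bet$. The pressure drops out, and all terms other than inertia and bending contribute $O(\eps)$. This gives
\begin{equation}\label{equi}
\ddt\int\rho\,\bu\cdot\bet=\int\rho|\bu_f|^2-2\kappa E_b+O(\eps).
\end{equation}

\textit{Conclusion.} Put $\tilde e_f=e_f-\ell_t(h)+c_1\int\rho\,\bu\cdot\bet$, so that $\tilde e_f=e_f+O(\eps)$. Combining \eqref{ef}--\eqref{equi}, we get
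\[
\ddt\tilde e_f+2c_1e_f\le C_M\norm\bsig_{L^\infty}e_f+C_M\eps .
\]
By Agmon's inequality and \eqref{energy}, $C_M\norm\bsig_{L^\infty}\le C_Md^{1/4}\le c_1+C_Md$. Thus
\[
\ddt\tilde e_f+(c_1-C_Md)\tilde e_f\le C_M\eps(1+d).
\]
By \eqref{data2} and \eqref{rig}, $e_f(0)\le C_M(\eta^2+\eps)$. Since $\int_0^Td\le C_0$, Gronwall's lemma gives $e_f\le C_M(\eta^2+\eps)$ on $[0,T)$.

Now $\norm q_0^2\le Ce_f$ by Lemma~\ref{lem:shape}. Moreover, $(y\cdot\bn)\partial_th=\bu_f\cdot\bn+(\be-\bb)\cdot\bn$ and $\Pi\partial_th=0$. Hence $|\be-\bb|+\norm{\partial_th}_0\le C\norm{\bu_f}_0$. Interpolation with the bounds in $H^s$ proves \eqref{small}.

From now on we assume $\vartheta M\le1$ and $M^2\eps\le\vartheta$. Since $w=\bb\cdot\bn+(y\cdot\bn)\partial_th$ and $\norm{\bP y}_s\le CM\eps$, we have
\begin{equation}\label{wtau}
\norm w_{s-1}+\norm\btau_s\le C(|\bb|+\vartheta)\le C_0 .
\end{equation}

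\medskip
\textbf{Step 3. Higher-order estimates for the vorticity and the phase field.} We write $|f|_{\rm ul}$ for the supremum of the $L^2$-norms of $f$ over the subintervals of $[0,T)$ of length at most one. We claim that, for $0\le j\le s-1$,
\[
({\rm I}_j)\quad \sup_t\norm\chi_{j+1}+\big|\,\norm\chi_{j+3}\big|_{\rm ul}\le C_0,\qquad\qquad
({\rm II}_j)\quad \sup_t\norm\zeta_j+\big|\,\norm\zeta_{j+1}\big|_{\rm ul}\le C_0 .
\]
By \eqref{mu} and \eqref{sep}, $\chi$ is bounded in $H^1$, so $\vphi$ is bounded in $H^3$. Elliptic regularity for $\dv(m\nabla\mu)=\dm\vphi$ and \eqref{mu} then give $({\rm I}_0)$. By \eqref{energy}, we also have
\begin{equation}\label{zeta0}
\norm\zeta_0\le C_0d^{1/2}.
\end{equation}

\textit{Proof of $({\rm II}_j)$.} Assume $({\rm I}_j)$ and, if $j\ge1$, also $({\rm II}_{j-1})$. Then $\norm\vphi_{j+3}\le C_0$, and
\[
b_j:=1+\norm\zeta_j+\norm\chi_{j+3}
\]
satisfies $|b_j|_{\rm ul}\le C_0$. By \eqref{divcurl} and \eqref{wtau},
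\[
\norm\bv_{j+1}+\norm\bG_j\le C_0(1+\norm\zeta_j),\qquad \norm\bJ_{j+2}\le C_0b_j .
\]
The last term of $\bR$ is bounded in $H^{s-1}$ by $C_0M^2\eps\le C_0$, because of \eqref{geo}. The other terms of $\bR$ contain no derivative of $w$. From \eqref{prod} and \eqref{mu} we therefore obtain
\[
\norm\bR_j+\norm{\bv\dv\bJ}_j+\norm{\,|\bu|^2}_j\le C_0b_j(1+\norm\zeta_j).
\]
For the third term we used $\norm{\,|\bu|^2}_j\le C\norm\bu_{\min\{j+1,s-1\}}^2$. Moreover,
\[
|((\bv-\btau)\cdot\nabla\zeta,\zeta)_j|\le C\norm{\bv-\btau}_{j+1}\norm\zeta_j\norm\zeta_{j+1}.
\]
For $j\ge1$ this follows from \eqref{prod}, and for $j=0$ from an integration by parts and Ladyzhenskaya's inequality. The third equation of \eqref{red} and \eqref{garding} now give
\[
\ddt\norm\zeta_j^2+c_0\norm\zeta_{j+1}^2\le C_0b_j^2(1+\norm\zeta_j^2).
\]
Gronwall's lemma on $[0,1]$ and the uniform Gronwall lemma \cite[Chapter~III, Lemma~1.1]{Temam} yield $({\rm II}_j)$.

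\textit{Proof of $({\rm I}_{j+1})$.} Assume $({\rm I}_j)$ and $({\rm II}_j)$ with $j\le s-2$. By \eqref{sep} and Moser's inequality, $\norm{\Psi'(\vphi)}_{j+4}\le C_0(1+\norm\chi_{j+2})$. Furthermore,
\[
\norm m_{j+3}+\norm{\bv-\btau}_{j+1}\le C_0,\qquad \norm\E_{j+1}\le C_0(1+\norm\zeta_{j+1}).
\]
Hence $\norm{F_\chi}_j\le C_0(1+\norm\chi_{j+3}+\norm\zeta_{j+1})$, and \eqref{garding} gives
\[
\ddt\norm\chi_{j+2}^2+c_0\norm\chi_{j+4}^2\le C_0\big(1+\norm\chi_{j+3}^2+\norm\zeta_{j+1}^2\big).
\]
The same two lemmas give $({\rm I}_{j+1})$, and the induction is complete. In particular,
\begin{equation}\label{slow}
\sup_t\big(\norm\zeta_{s-1}+\norm\chi_s+\norm\bv_s+\norm\vphi_{s+2}\big)+\big|\,\norm\zeta_s+\norm\chi_{s+2}\big|_{\rm ul}\le C_0 .
\end{equation}

\medskip
\textbf{Step 4. The highest-order estimate for the shape.} By \eqref{slow}, Proposition~\ref{prop:lin} applies to $W=(q,w)$ with $A=C_0$, and $W_*\le C_0$ by \eqref{energy}. We have to estimate the forcing and the coefficient $\lambda$.

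\textit{The forcing.} By Lemma~\ref{lem:shape}, $\norm{\bH-\bP}_j\le C\eps\norm q_j$ for $j\le s$. The last inequality in \eqref{prod} then gives
\[
\norm{F_q}_s\le C\big(\norm w_{s-1}\norm q_s+\norm q_{s-1}\norm w_s\big),\qquad
\eps^{-2}\norm{\B_H\W_2}_s\le C_0\norm q_{s-1}\norm q_s .
\]
Next, with $f=\rho^{-1}D_1q$, the resolvent identity gives
\[
\rho(\B-\B_H)D_1q=(H-2)\A_H^{-1}(Hf)+2\A_H^{-1}\big((H-2)f\big)-4\A_H^{-1}\big(\rho^{-1}(H^2-4)\A_2^{-1}f\big).
\]
The inverses gain two derivatives, so \eqref{prod} yields $\eps^{-1}\norm{(\B-\B_H)D_1q}_s\le C_0\norm q_{s-1}\norm q_s$. All products containing $\norm q_{s-1}$ are bounded by $C_0\vartheta M\le C_0$.

By \eqref{geo}, \eqref{wtau}, and \eqref{slow}, we have
$\norm\bG_{s-1}+\norm\bR_{s-1}+\norm\bxi_{s-2}+\norm{\mathcal N}_{s-2}\le C_0$.
Hence $\norm{\A_H^{-1}\mathcal Z}_s\le C_0$. By \eqref{divcurl} and \eqref{geo},
\[
\norm{\E:\bH^\circ}_s+\norm{(H-2)w}_s\le C_0M\eps(M+\norm\zeta_s)\le C_0(1+\norm\zeta_s).
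\]
The remaining terms of $F_w$ do not contain $w$, because $(\Omega\times\bu)\cdot\bn=(\Omega\times\bv)\cdot\bn$. They are bounded in $H^s$ by $C_0(1+\norm\chi_{s+1})$. Altogether,
\begin{equation}\label{Fest}
\norm{\mathsf F}_s\le C_0b+C\norm w_{s-1}\norm W_s,\qquad b:=1+\norm\zeta_s+\norm\chi_{s+2},
\end{equation}
and $|b|_{\rm ul}\le C_0$.

\textit{The coefficient.} Let $\lambda_1=\lambda+\norm w_{s-1}$. From the formula for $g$ we get
\[
\norm{\partial_tg}_{s-1}\le C\big(\norm{\partial_th}_{s-1}+\norm h_s\norm{\partial_th}_s\big)\le C\vartheta .
\]
Moreover, $\partial_t\vphi=\dv(m\nabla\mu)-(\bv-\btau)\cdot\nabla\vphi$. Using \eqref{divcurl}, \eqref{energy}, and \eqref{wtau}, we find
\[
\lambda_1\le C_0\big(\vartheta+d^{1/2}+\norm\zeta_{s-1}+\norm{\nabla\mu}_s\big).
\]
The last two norms lie strictly between the norms controlled by $d^{1/2}$, see \eqref{zeta0}, and those controlled by $b$. By interpolation and Young's inequality, for every $\varsigma>0$,
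\[
\lambda_1\le C_0(\vartheta+\varsigma b)+C(R,\varsigma)\,d .
\]
Consequently,
\begin{equation}\label{avg}
\int_r^t\lambda_1\le C_0(\vartheta+\varsigma)(t-r+1)+C(R,\varsigma),\qquad 0\le r\le t<T .
\end{equation}

We insert \eqref{Fest} in \eqref{linest} and apply Gronwall's lemma to $e^{-\Lambda(0,t)}\norm{W(t)}_s$. With $\Lambda_1(r,t)=\int_r^t(C_0\lambda_1-c_0)$, this gives
\[
\norm{W(t)}_s\le C_0e^{\Lambda_1(0,t)}+C_0\int_0^te^{\Lambda_1(r,t)}b(r)\,dr .
\]
We choose $\varsigma=\varsigma(R)$ small and require $\vartheta\le\varsigma$. Then \eqref{avg} gives $\Lambda_1(r,t)\le C_0-\frac{c_0}2(t-r)$. We conclude that $\norm{W(t)}_s\le C_0$ on $[0,T)$.

\medskip
\textbf{Step 5. Global existence, uniqueness, and large times.} Steps 1--4 show that $\norm U_{\X^s}\le C_1$ on $[0,T)$, where $C_1$ depends on $R$ but not on $M$. We fix $M=C_1+1$. Then we choose $\eta$ small and $\kappa_0$ large, so that the smallness conditions used above hold and Proposition~\ref{prop:local} applies with $R_1=\max\{M,\delta^{-1}\}$. If $T$ were finite, that proposition and \eqref{sep} would extend the solution beyond $T$. By continuity, \eqref{boot} would then hold on a larger interval, contradicting the maximality of $T$. Hence $T=\infty$. Lemma~\ref{lem:equiv} provides the strong solution, and \eqref{bounds} follows from \eqref{boot}, \eqref{energy}, and \eqref{sep}.

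Suppose that another strong solution coincides with ours up to a time $t_0\ge0$. It stays close to a unit sphere for a short time after $t_0$, so the transformation of Section~\ref{sec:local} turns it into a solution of \eqref{red}. By the uniqueness in Proposition~\ref{prop:local} and by \eqref{press}, the two solutions coincide beyond $t_0$. Hence they coincide for all times.

Finally, for fixed $\kappa$ the equations and \eqref{boot} show that $d$ is Lipschitz continuous on $[0,\infty)$. Since $d$ is integrable, $d(t)\to0$. Interpolation with \eqref{bounds} gives the convergence of $\E(\bu)$ and $\nabla\mu$ in $L^\infty$. This completes the proof of Theorem~\ref{thm:global}.\qed

\section{Proof of Theorem \ref{thm:limit}}\label{sec:limit}

The convergence of $h^\kappa$ follows from \eqref{bounds}. For the present data, Step 2 of Section~\ref{sec:proof} holds with $\eta=0$. Hence, uniformly in time, $\partial_th^\kappa\to0$ in $H^{s-1}$, $\bu_f^\kappa\to0$ in $L^2$, and $\bb^\kappa-\be^\kappa\to0$. By \eqref{slowdt}, \eqref{slow}, and the Arzel\`a--Ascoli theorem, a subsequence of $(\zeta^\kappa,\chi^\kappa,\Omega^\kappa)$ converges in $C([0,T];H^{s-2}\times H^{s-1}\times\R^3)$. Then $\vphi^\kappa$ converges in $C([0,T];H^{s+1})$. Since $\bu_s$ is a smooth function of $(h,\vphi,\zeta)$ and $\bu^\kappa$ is bounded in $H^s$, the velocity converges in $C([0,T];H^{s-1})$.

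We can therefore pass to the limit in the last three equations of \eqref{red}. The limit solves them with $h=0$, $z=0$, $\bb=\be$, and $\bu=\bu_s$, where $\bu_s=\be+\bsig$ is determined by $\vphi$ and $\zeta$. This is a closed parabolic system for $(\zeta,\chi,\Omega)$. Its right-hand sides satisfy the second estimate in \eqref{lip}, so its solution is unique by \eqref{garding}. Hence the whole family converges.

The convergence of $\Omega^\kappa$ implies that of $Q^\kappa$. Let $\be_c$ denote the velocity of the frame at the center of the surface, in frame coordinates. The laboratory velocity is $Q(\be_c+\Omega\times Y+\bu)$, and $\dot x_c=Q(\be_c+\bb)$. By \eqref{orth} and conservation of momentum,
\[
Q\int\rho(\be_c+\Omega\times Y)=\int_{\Sp}\rho(\vphi_0)\bu_0 .
\]
Thus $\be_c^\kappa$ converges uniformly on $[0,T]$. This gives the stated convergence in the laboratory frame and the momentum identity for the limit.

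By \eqref{kelvin}, the limit equation for $\zeta$ says that the tangential part of the momentum equation holds up to a curl-free field. On the sphere this field is a gradient, which defines the pressure. The equation for $\chi$ is equivalent to the Cahn--Hilliard equation, as in Lemma~\ref{lem:equiv}. Finally, the limit velocity in the laboratory frame is the sum of $\dot x_c$ and a tangential divergence-free field. Such a field has zero integral, and so does $\bu_0$. For constant $\rho$, the momentum identity therefore gives $\dot x_c=0$.\qed

\end{document}
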